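\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbf{E}}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dG}{\mathrm{dist}_{\mathrm{G}}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\TInf}{\mathbf{I}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bL}{\boldsymbol{L}}
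\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bZ}{\boldsymbol{Z}}

\title{Gaussian Approximation of $\ell_p$ Balls\\ via Increasing Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of approximating an $\ell_p$ ball of Gaussian volume about $1/2$ in $\R^n$ by an intersection of halfspaces. For small constant error, De, Nadimpalli and Servedio showed that the required number of halfspaces is $2^{\Theta(\sqrt n)}$ when $p=2$, and is at most $2^{\tilde O(n^{3/4})}$ when $1\le p<2$. We give short, elementary proofs of these results in a stronger form: the number is $2^{\Theta(\sqrt n)}$ for every fixed $1\le p<\infty$.

Both upper bounds come from one lemma about independent random constraints, the $j$-th of which has threshold $j$. It reduces the analysis to computing a mean and a second moment. No large deviation theorem and no general result on polyhedral approximation is needed.
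\end{abstract}

\section{Introduction}

The number of facets needed to approximate a convex body is a classical subject, usually studied for the Hausdorff distance or for Lebesgue measure. De, Nadimpalli and Servedio~\cite{DNS24} began the systematic study of the case in which error is measured by the standard Gaussian distribution.

\begin{definition}
The \emph{Gaussian distance} between measurable sets $K,L\subseteq\R^n$ is
\[
\dG(K,L):=\Pr_{\bx\sim N(0,I_n)}[\bx\in K\,\triangle\,L].
\]
The \emph{facet complexity} $\FC(K,\eps)$ is the least $s$ for which some intersection $L$ of $s$ halfspaces has $\dG(K,L)\le\eps$.
\end{definition}

The results highlighted in~\cite{DNS24} concern the balls
\[
B_p:=\Big\{x\in\R^n:\sum_{i=1}^n|x_i|^p\le nA_p\Big\},
\qquad\text{where } A_p:=\E_{\bg\sim N(0,1)}[|\bg|^p].
\]
These have Gaussian volume $1/2\pm o_n(1)$ by the central limit theorem. This paper is about the following question:
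\begin{quote}
How large is $\FC(B_p,\eps)$, and what is the most direct way to see it?
\end{quote}

\subsection{Motivation}

Facet complexity is a Gaussian counterpart of the size of a CNF formula approximating a Boolean function, and it bears on learning and testing convex sets~\cite{KOS08,DNS24}. The $\ell_p$ balls are its basic examples. Even so, the treatment of $1\le p<2$ in~\cite{DNS24} is long. It uses a Cram\'er-type theorem for sampling without replacement, a second Cram\'er-type theorem for independent sums, and a relative-error approximation theorem for arbitrary convex sets. It also leaves a gap between $n^{3/4}$ and $\sqrt n$ in the exponent, and it leaves open whether the balls with $p>2$ have subexponential approximators.

We remove all three tools. The simpler argument also closes the gap and covers $p>2$.

\section{Overview of Results and Techniques}

\begin{table}[h]
\centering
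\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
Ball & Bound on $\ln\FC$ & \cite{DNS24} & This paper\\
\midrule
$p=2$ & upper & $\sqrt n\,\eps^{-1}\log(1/\eps)$ & $\sqrt n\,\eps^{-1}$\\
$p=1$ & upper & $n^{3/4}\eps^{-3/2}\log^{3/2}(1/\eps)$ & $\sqrt n\,\eps^{-3}$\\
$1<p<2$ & upper & $n^{3/4}\eps^{-4}\log^{9/4}(1/\eps)\log(n/\eps)$ & $\sqrt n\,\eps^{-3}$\\
$2<p<\infty$ & upper & $n\log(n/\eps)$ & $\sqrt n\,\eps^{-3}$\\
$p\in\{1,2\}$ & lower & $\sqrt n$, for $\eps=6.25\times10^{-7}$ & $\sqrt n$, for $\eps=1/10$\\
\bottomrule
\end{tabular}
\caption{Bounds on $\ln\FC(B_p,\eps)$, up to constant factors. In the second and third rows, \cite{DNS24} assumes $\eps\ge1/\sqrt{\log n}$.}
\label{tab:results}
\end{table}

\begin{theorem}[Main theorem]\label{thm:main}
Let $1\le p<\infty$.
\begin{enumerate}
\item[(a)] For all $n$ and all $0<\eps<1/2$, we have $\FC(B_2,\eps)\le\exp(O(\sqrt n/\eps))$.
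\item[(b)] For all $n$ and all $0<\eps<1/2$, we have $\FC(B_p,\eps)\le\exp(O_p(\sqrt n/\eps^3))$. The hidden constant is absolute for $1\le p\le2$.
\item[(c)] There are $\eps_p,c_p>0$ such that $\FC(B_p,\eps_p)\ge\exp(c_p\sqrt n)$ for all large $n$. One may take $\eps_1=\eps_2=1/10$.
\end{enumerate}
\end{theorem}

When $\eps\ge1/\sqrt{\log n}$ we have $\sqrt n\,\eps^{-3}=O(n^{3/4}\eps^{-3/2})$. So Theorem~\ref{thm:main} implies every bound of~\cite{DNS24} in the first three rows and the last row of Table~\ref{tab:results}, throughout its range of validity. For constant error it also applies to the balls of volume exactly $1/2$, which are $o_n(1)$-close to $B_p$.

\subsection{Overview of Positive Results}

\paragraph{One Threshold.}
The approximators in~\cite{DNS24} intersect many independent constraints that share a threshold $\theta$. For $p<2$ a constraint reads $\sum_{k=1}^m|x_{\bi_k}|^p\le\theta$, with random coordinates $\bi_1,\dots,\bi_m$. The analysis needs the tiny probability that a given $x$ violates such a constraint, up to a constant factor. Cram\'er-type theorems supply this estimate, but staying in the range where the tail is Gaussian forces $m\approx n^{3/4}$. For $p>1$ each constraint must then be replaced by a polytope, with error small relative to the tiny mass that it removes.

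\paragraph{Increasing Thresholds.}
We take independent copies $\bW_1,\dots,\bW_N$ of a random nonnegative function $\bW$ and impose the constraints
\[
\bW_1(x)\le1,\qquad\bW_2(x)\le2,\qquad\dots,\qquad\bW_N(x)\le N.
\]
The expected number of constraints violated by $x$ is $\sum_j\Pr[\bW(x)>j]$, which is essentially $\E[\bW(x)]$. No individual tail probability has to be estimated. The intersection keeps the points where $\E[\bW(x)]$ is small and discards those where it is large (Lemma~\ref{lem:thresholds}).

\paragraph{Choosing $\bW$.}
For $B_2$ we let $\bW$ be the exponential of a random affine function with Gaussian slope. For $B_1$ we sample coordinates with replacement and let $\bW(x)$ be proportional to $\prod_{k=1}^m e^{\lambda|x_{\bi_k}|}$, for a small constant $\lambda$. Each constraint is then an intersection of $2^m$ halfspaces, and $\E[\bW(x)]$ is proportional to
\[
\Big(\frac1n\sum_{i=1}^ne^{\lambda|x_i|}\Big)^m.
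\]
Since $e^{\lambda|t|}\approx1+\lambda|t|$, the inner average follows $\|x\|_1$ and fluctuates on the scale $\lambda/\sqrt n$. A power $m$ of order $\sqrt n$ amplifies these fluctuations enough. For general $p$ we replace $|t|$ by the maximum of a few tangent lines to $|t|^p$, so the only polyhedral approximation takes place on the real line.

\subsection{Overview of Lower Bounds}

Here we keep the strategy of~\cite{DNS24}: a ball has convex influence of order $\sqrt n$, whereas an intersection of $s$ halfspaces has convex influence $O(\log s)$. We compare the two influences by one application of Cauchy--Schwarz, in place of the coordinate-by-coordinate Hermite argument used there. We prove the $O(\log s)$ bound directly by Nazarov's prism argument (see~\cite{Naz03,KOS08}), rather than quoting his bound on Gaussian surface area.

\subsection{Discussion}

The closest earlier work is~\cite{DNS24}, from which we take the sampling of coordinates and the point-by-point error analysis. Gaussian facet normals go back to Nazarov~\cite{Naz03}. The Boolean model for these constructions is the approximator for Majority of O'Donnell and Wimmer~\cite{OW07}, which builds on Talagrand~\cite{Tal96}.

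Lemma~\ref{lem:thresholds} is an elementary finite version of a known fact. If $\Gamma_1<\Gamma_2<\cdots$ are the arrival times of a unit-rate Poisson process, then $\sup_j\bW_j(x)/\Gamma_j\le1$ with probability $\exp(-\E[\bW(x)])$. This underlies de Haan's representation of max-stable processes~\cite{dH84} and the Gumbel-max trick (see~\cite{HJ12}). Replacing $\Gamma_j$ by $j$ is also a known device, used by Pisier~\cite{Pis83} for stable sums. Our contribution is to apply this mechanism to facet complexity.

Later work has gone in other directions. Intersections of halfspaces at distance at most $r$ from the origin have approximators of dimension-free size~\cite{DNOS24}, now known to be $\exp(\tilde O(r^4/\eps^2))$~\cite{Nad26}. For $B_1$ and $B_2$, where $r=\Theta(\sqrt n)$, this bound is not subexponential. Gorodzha, Hoehner and Kur~\cite{GHK26} approximate the Euclidean ball with $\exp(O(\sqrt n/\eps))$ \emph{vertices}. We know of no earlier improvement on the $n^{3/4}$ exponent for facets.

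We do not treat the universal upper bounds or the average-case lower bounds of~\cite{DNS24}. We also do not determine the best dependence on $\eps$ in Theorem~\ref{thm:main}(b).

\section{Preliminaries}

\subsection{Notation}

Random objects are in boldface. Throughout, $\bx\sim N(0,I_n)$ and $\bg\sim N(0,1)$. We write $\varphi_n$ for the density of $\bx$, $\Vol$ for Gaussian volume, and $\|\cdot\|$ for the Euclidean norm. A set is identified with its $0/1$ indicator function. The constants hidden by $O_p(\cdot)$ depend only on $p$ and stay bounded when $p$ does. Finally, we put
\[
Y_p(x):=\frac1n\sum_{i=1}^n|x_i|^p,\qquad\text{so that}\qquad B_p=\{x:Y_p(x)\le A_p\}.
\]

\subsection{Convex Influence and Anti-Concentration}

The \emph{total convex influence}~\cite{DNS22} of a measurable set $K$ is
\[
\TInf[K]:=\E\big[K(\bx)\,(n-\|\bx\|^2)\big].
\]
Since $\E[(n-\|\bx\|^2)^2]=2n$, Cauchy--Schwarz gives
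\begin{equation}\label{eq:cs}
\big|\TInf[K]-\TInf[L]\big|\le\sqrt{2n\cdot\dG(K,L)}.
\end{equation}
Taking $L=\emptyset$ shows that $\TInf[K]\le\sqrt{2n}$. By the dilation formula of~\cite{DNS22}, rederived below, this gives all the anti-concentration we need.

\begin{fact}\label{fact:density}
For $p\ge1$, the density of $Y_p(\bx)$ at $y>0$ is at most $\sqrt{2n}/y$.
\end{fact}

\begin{proof}
Let $K:=\{x:Y_p(x)\le1\}$. Differentiating $\Vol(tK)=\int_Kt^n\varphi_n(tx)\,dx$ gives
\[
t\,\frac{d}{dt}\Vol(tK)=\TInf[tK]\le\sqrt{2n}.
\]
Now use $\Pr[Y_p(\bx)\le y]=\Vol(y^{1/p}K)$ and the chain rule.
\end{proof}

\part{Upper Bounds}

We prove the threshold lemma in Section~\ref{sec:generic}. We apply it to $B_2$ in Section~\ref{sec:l2} and to every $B_p$ in Section~\ref{sec:lp}.

\section{A Generic Construction}\label{sec:generic}

\begin{lemma}[Increasing thresholds]\label{lem:thresholds}
Let $\bW_1,\dots,\bW_N$ be independent copies of a random function $\bW:\R^n\to[0,\infty)$, and let
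\[
\bL:=\{x\in\R^n:\bW_j(x)\le j\text{ for all }j\in[N]\}.
\]
Put $F(x):=\E[\bW(x)]$ and $G(x):=\E[\bW(x)^2]$. Then for every $x$,
\begin{enumerate}
\item[(i)] $\Pr[x\notin\bL]\le F(x)$; and
\item[(ii)] if $G(x)\le N$, then $\Pr[x\in\bL]\le e^{2-F(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q:=\sum_{j=1}^N\Pr[\bW(x)>j]$. A union bound gives $\Pr[x\notin\bL]\le q$, and independence gives $\Pr[x\in\bL]\le e^{-q}$. For a real number $w\ge0$, the number of $j\in[N]$ with $j<w$ is at most $w$ and at least $\min\{w,N\}-1\ge w-w^2/N-1$. Substituting $w=\bW(x)$ and taking expectations,
\[
F(x)-G(x)/N-1\le q\le F(x).\qedhere
\]
\end{proof}

Given a target set $K$, write $\err(x):=\Pr_{\bL}[\bL(x)\ne K(x)]$. By Fubini's theorem, some outcome $L$ of $\bL$ has $\dG(K,L)\le\E[\err(\bx)]$. In each application it suffices to show that this expectation is $O(\eps)$, respectively $O_p(\eps)$, because we may then divide $\eps$ by a constant.

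\section{Approximating the $\ell_2$ Ball}\label{sec:l2}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\beta:=\sqrt n/\eps$ and $N:=\lceil e^{6\beta}\rceil$. We apply Lemma~\ref{lem:thresholds} to
\[
\bW(x):=\exp\big(\langle\ba,x\rangle-\beta\big),\qquad\ba\sim N\big(0,\tfrac{2\beta}{n}I_n\big).
\]
Then $\bL$ is an intersection of $N=\exp(O(\sqrt n/\eps))$ halfspaces, all containing the origin. Writing $y:=Y_2(x)=\|x\|^2/n$, we have
\[
F(x)=e^{\beta(y-1)}\qquad\text{and}\qquad G(x)=e^{\beta(4y-2)}.
\]
\begin{itemize}
\item If $y\le1$, then $x\in B_2$ and $\err(x)\le F(x)=e^{-\beta|y-1|}$.
\item If $1<y\le2$, then $G(x)\le N$ and $F(x)\ge1+\beta(y-1)$, so $\err(x)\le e^{1-\beta|y-1|}$.
\item If $y>2$, then $x\in\bL$ implies $\sqrt{2/y}\,x\in\bL$, so $\err(x)\le e^{1-\beta}$ by the previous case.
\end{itemize}
By Fact~\ref{fact:density}, the density of $Y_2(\bx)$ on $[1/2,2]$ is at most $2\sqrt{2n}$. For $y$ outside this interval, $\err(x)\le e^{1-\beta/2}$. Hence
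\[
\E[\err(\bx)]\le2\sqrt{2n}\int_{\R}e^{1-\beta|y-1|}\,dy+e^{1-\beta/2}=O(\sqrt n/\beta)=O(\eps).\qedhere
\]
\end{proof}

\section{Approximating $\ell_p$ Balls for $p\in[1,\infty)$}\label{sec:lp}

\subsection{A One-Dimensional Approximation}

For $p=1$, the function in the next lemma is just $h(t)=\lambda|t|$.

\begin{lemma}\label{lem:tangents}
Let $p\ge1$ and $0<\lambda\le1$. There is a maximum $h:\R\to\R$ of at most $3/\lambda^2$ affine functions such that $0\le h(t)\le p|t|$ for all $t$, and such that
\[
r(t):=e^{h(t)}-1-\lambda|t|^p\qquad\text{satisfies}\qquad\E[r(\bg)^2]=O_p(\lambda^4).
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of positive integer multiples $u$ of $\lambda$ with $u^p\le1/\lambda$, so $|U|\le1/\lambda^2$. Let $\psi$ be the maximum of the zero function and the tangent lines to $|t|^p$ at the points $\pm u$, $u\in U$. Put $h:=\lambda\psi$. Convexity gives $0\le\psi(t)\le|t|^p$. All slopes are at most $p/\lambda$ in absolute value, so $h(t)\le p|t|$.

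If $|t|^p\le1/\lambda$, round $|t|$ down to a multiple $u$ of $\lambda$. Then $u\in U\cup\{0\}$ and $\psi(t)\ge u^p\ge|t|^p-p\lambda|t|^{p-1}$. If $|t|^p>1/\lambda$, then $|t|^p\le\lambda|t|^{2p}$. In both cases,
\[
0\le\lambda|t|^p-h(t)\le\lambda^2\big(p|t|^{p-1}+|t|^{2p}\big).
\]
Also,
\[
0\le e^{h(t)}-1-h(t)\le h(t)^2e^{h(t)}\le\lambda^2|t|^{2p}e^{p|t|}.
\]
Therefore $|r(t)|\le\lambda^2\big(p|t|^{p-1}+|t|^{2p}e^{p|t|}\big)$. The expression in parentheses does not depend on $\lambda$ and has a finite second moment under $N(0,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

We may assume that $\eps\le1/20$. Set
\[
\lambda:=\eps^{3/2}\qquad\text{and}\qquad\delta:=\eps/\sqrt n,
\]
and take $h$ and $r$ from Lemma~\ref{lem:tangents}. Let $\mu:=\E[e^{h(\bg)}]$, so $1\le\mu\le\E[e^{p|\bg|}]=O_p(1)$. Finally, set
\[
m:=\left\lceil\frac{\mu\ln(1/\eps)}{\lambda\delta}\right\rceil\qquad\text{and}\qquad N:=\lceil\eps^{-m}\rceil.
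\]

\paragraph{The Approximator.}
Draw $\bi_1,\dots,\bi_m$ independently and uniformly from $[n]$, and apply Lemma~\ref{lem:thresholds} to
\[
\bW(x):=\mu^{-m}\exp\big(h(x_{\bi_1})+\dots+h(x_{\bi_m})\big).
\]
The sum in the exponent is a maximum of at most $(3/\lambda^2)^m$ affine functions. So each constraint $\bW_j(x)\le j$ is a system of at most that many linear inequalities. (These hold at the origin, so any with zero linear part may be deleted.) The number of halfspaces in $\bL$ is thus at most
\[
N\cdot(3/\lambda^2)^m\le2\,(3/\eps^4)^m
=\exp\Big(O_p\big(\sqrt n\,\eps^{-5/2}\ln^2(1/\eps)\big)\Big)
\le\exp\big(O_p(\sqrt n/\eps^3)\big).
\]
For $f:\R\to\R$, write $\avg_x[f]:=\frac1n\sum_{i=1}^nf(x_i)$. Since the indices are independent and $\mu\ge1$,
\begin{equation}\label{eq:moments}
F(x)=\big(\avg_x[e^h]/\mu\big)^m\qquad\text{and}\qquad G(x)\le\avg_x[e^{2h}]^m.
\end{equation}
By the definition of $r$,
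\begin{equation}\label{eq:linear}
\avg_x[e^h]-\mu=\lambda\big(Y_p(x)-A_p\big)+\big(\avg_x[r]-\E[r(\bg)]\big).
\end{equation}

\paragraph{Error Analysis.}
Call $x$ \emph{good} if
\[
|Y_p(x)-A_p|\ge2\delta,\qquad
\big|\avg_x[r]-\E[r(\bg)]\big|\le\lambda\delta,\qquad\text{and}\qquad
\avg_x[e^{2h}]\le1/\eps.
\]
Each condition fails for $\bx$ with probability $O_p(\eps)$:
\begin{itemize}
\item We have $A_p\ge\Pr[|\bg|\ge1]>0.3$, so $A_p-2\delta>0.2$. By Fact~\ref{fact:density}, the first fails with probability at most $4\delta\cdot5\sqrt{2n}=O(\eps)$.
\item By Chebyshev's inequality, the second fails with probability at most $\E[r(\bg)^2]/(n\lambda^2\delta^2)=O_p(\lambda^2/\eps^2)=O_p(\eps)$.
\item By Markov's inequality, the third fails with probability at most $\eps\,\E[e^{2p|\bg|}]=O_p(\eps)$.
\end{itemize}
Now fix a good point $x$.

\paragraph{Case 1: $x\in B_p$.}
Equation~\eqref{eq:linear} gives $\avg_x[e^h]\le\mu-\lambda\delta$. By Lemma~\ref{lem:thresholds}(i) and~\eqref{eq:moments},
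\[
\err(x)\le F(x)\le e^{-m\lambda\delta/\mu}\le\eps.
\]

\paragraph{Case 2: $x\notin B_p$.}
Equation~\eqref{eq:linear} gives $\avg_x[e^h]\ge\mu+\lambda\delta$. By~\eqref{eq:moments} and Bernoulli's inequality,
\[
F(x)\ge1+m\lambda\delta/\mu\ge1+\ln(1/\eps)\qquad\text{and}\qquad G(x)\le\eps^{-m}\le N.
\]
So $\err(x)\le e\cdot\eps$ by Lemma~\ref{lem:thresholds}(ii).

\medskip
Altogether $\E[\err(\bx)]=O_p(\eps)$, which completes the proof.\qed

\part{Lower Bounds}

We bound the influence of a polytope, deduce a general lower bound, and then compute the influence of $B_p$.

\section{Lower Bounds via Convex Influences}

\subsection{The Influence of a Polytope}

Up to the constant, the following bound is from~\cite{DNS24}. The surface integral in its proof is credited there to Neeman.

\begin{proposition}\label{prop:polytope}
If $s\ge2$ and $L$ is an intersection of at most $s$ halfspaces, then $\TInf[L]\le12\ln s$.
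\end{proposition}

\begin{proof}
If $L=\R^n$ or $L$ has empty interior, then $\TInf[L]=0$. Otherwise $L$ has at most $s$ facets. Let the $j$-th facet have outer unit normal $v_j$ and lie in the hyperplane $\langle x,v_j\rangle=\theta_j$, and let $S_j$ be the integral of $\varphi_n$ over it. Since $\mathrm{div}(x\varphi_n(x))=(n-\|x\|^2)\varphi_n(x)$ and $\varphi_n$ decays rapidly, the divergence theorem gives
\[
\TInf[L]=\sum_j\theta_jS_j.
\]
We split this sum at $R:=\sqrt{2\ln s}\ge1$.

Suppose $\theta_j>R$. Integrating over the whole hyperplane gives $S_j\le\varphi_1(\theta_j)$, and $\theta\varphi_1(\theta)$ is decreasing for $\theta\ge1$. So these terms contribute at most $sR\varphi_1(R)=R/\sqrt{2\pi}$.

Suppose $\theta_j\le R$. Let $P_j$ be the prism of points $z+tv_j$, where $z$ is in the relative interior of the $j$-th facet and $t>0$. The point of $L$ nearest to $z+tv_j$ is $z$, so the prisms are disjoint. The exponent in the integral below is at least $-1$ for $t\le1/(1+R)$, so
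\[
\Vol(P_j)=S_j\int_0^\infty e^{-\theta_jt-t^2/2}\,dt\ge\frac{S_j}{e(1+R)}.
\]
As the volumes sum to at most $1$, these terms contribute at most $eR(1+R)$.

The total is at most $R/\sqrt{2\pi}+eR(1+R)\le6R^2=12\ln s$.
\end{proof}

\subsection{Sets with Large Influence}

\begin{theorem}\label{thm:lower}
For every convex set $K\subseteq\R^n$ and every $\eps>0$,
\[
\max\{\FC(K,\eps),2\}\ge\exp\left(\frac{\TInf[K]-\sqrt{2n\eps}}{12}\right).
\]
\end{theorem}

\begin{proof}
If $\dG(K,L)\le\eps$, then $\TInf[L]\ge\TInf[K]-\sqrt{2n\eps}$ by~\eqref{eq:cs}. Now apply Proposition~\ref{prop:polytope}.
\end{proof}

In particular, if $\TInf[K]\ge0.1\sqrt n$ and $n$ is large, then $\FC(K,6.25\times10^{-7})\ge e^{0.008\sqrt n}$. This recovers the influence criterion of~\cite{DNS24} without its assumptions on the symmetry and volume of $K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\bD_n:=\sqrt n\,(Y_p(\bx)-A_p)$ and $\bZ_n:=\sqrt n\,(Y_2(\bx)-1)$, so that
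\[
\TInf[B_p]/\sqrt n=-\E\big[\bZ_n\mathbf 1\{\bD_n\le0\}\big].
\]
By the central limit theorem, $(\bD_n,\bZ_n)$ converges in law to a centered Gaussian pair $(\bD,\bZ)$ with
\[
\sigma^2:=\E[\bD^2]=A_{2p}-A_p^2>0\qquad\text{and}\qquad\E[\bD\bZ]=A_{p+2}-A_p=pA_p.
\]
We have $\Pr[\bD=0]=0$, and the $\bZ_n$ are uniformly integrable because $\E[\bZ_n^2]=2$. Hence
\[
\frac{\TInf[B_p]}{\sqrt n}\longrightarrow-\E\big[\bZ\mathbf 1\{\bD\le0\}\big]
=-\frac{pA_p}{\sigma^2}\E\big[\bD\mathbf 1\{\bD\le0\}\big]
=\frac{pA_p}{\sigma\sqrt{2\pi}}=:\kappa_p>0.
\]
By Theorem~\ref{thm:lower}, any $\eps_p<\kappa_p^2/2$ has the required property. Finally, $\kappa_1^2/2=1/(2\pi-4)$ and $\kappa_2^2/2=1/(2\pi)$ both exceed $1/10$.
\end{proof}

\end{document}
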